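\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\PP}{\mathbb P}

\title[Chv\'atal's conjecture on the binomial distribution]
{A one-page proof of Chv\'atal's conjecture on the binomial distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q_m=\PP(\Bi(n,m/n)\le m)$. Chv\'atal conjectured that $q_m$ is smallest
when $m$ is the integer closest to $2n/3$. Janson proved this for large $n$,
together with strict monotonicity on each side of the minimum. Barabesi,
Pratelli and Rigo, and Sun, proved the conjecture for all $n\ge2$. We give a
self-contained one-page proof of Janson's full statement for all $n\ge 2$. It
writes $q_m-q_{m+1}$ as the integral of a function that does not change sign.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bi(n,p)$ denote a binomial random variable. Fix $n$ and put
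\[
 q_m=\PP\bigl(\Bi(n,m/n)\le m\bigr),\qquad m=0,1,\dots,n .
\]

\begin{theorem}
Let $n\ge2$ and $0\le m\le n-1$. Then
\[
 q_m>q_{m+1}\ \text{ if }\ m+\tfrac12<\tfrac{2n}3,
 \qquad
 q_m<q_{m+1}\ \text{ if }\ m+\tfrac12>\tfrac{2n}3 .
\]
In particular, the minimum of $q_0,\dots,q_n$ is attained exactly at the
integer closest to $2n/3$.
\end{theorem}

\subsection*{Previous work}
The location of the minimum was conjectured by Chv\'atal; see \cite{J}.
Rigollet and Tong \cite{RT} had shown that $q_m$ decreases for $m\le n/2$.
Janson \cite{J} proved the theorem for all $n$ beyond an unspecified $n_0$.
He used a uniform version of Esseen's Edgeworth expansion for lattice
variables, together with Poisson approximation. The conjecture was then proved
for all $n\ge2$ by Barabesi, Pratelli and Rigo \cite{BPR} and by Sun \cite{S}.

The proof in \cite{BPR} is elementary and has three stages.
\begin{enumerate}
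\item[(a)] In the spirit of \cite{RT}, the inequality $q_m\ge q_{m+1}$ is shown
to hold exactly when a certain integral is at least $1$.
\item[(b)] This integral is shown to be monotone in $m$.
\item[(c)] It is estimated on both sides of $2n/3$, according to the residue of
$n$ modulo $3$. This takes four families of inequalities. Two follow from
Bernoulli's inequality. The other two use truncated series for the logarithm
and the exponential, bounds by rational functions with denominators of degrees
$10$ and $7$, and direct computation of small cases.
\end{enumerate}

\subsection*{What is new}
The theorem is known, and the contribution of this note is its proof. Our
starting point, identity \eqref{eq:diff}, is a form of stage (a), which we
derive in a few lines. The new step is to add to the integrand the derivative
of an explicit polynomial that vanishes at both endpoints. This gives identity
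\eqref{eq:main}, whose integrand has constant sign, and each of the two signs
is checked in one line. Stages (b) and (c) both disappear. There are no series
expansions, residue classes or numerical checks, no integral has to be
evaluated, and values of $m$ near $2n/3$ need no special treatment.

The comparison above is with the arXiv version of \cite{BPR}. I have not had
access to the text of the five-page paper \cite{S}, so I cannot compare with
its argument in detail. No result from any of these papers is used below.

\section{Proof of the theorem}

We have $q_0=q_n=1$, and $q_j<1$ for $0<j<n$. Since
$\frac12<\frac{2n}3<n-\frac12$, this settles $m=0$ and $m=n-1$. So let
$1\le m\le n-2$, and put $k=n-1-m\ge1$. As
$3(m+\frac12)-2n=m-2k-\frac12$, we must show that $q_m-q_{m+1}$ is positive
if $m\le 2k$ and negative if $m\ge 2k+1$.

\medskip\noindent
\textbf{Step 1: the difference as an integral.}
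For $0\le t\le1$ let $p=(m+t)/n$ and
\[
 f(t)=\binom{n-1}{m}p^m(1-p)^k=c\,(m+t)^m(k+1-t)^k,
 \qquad c=\binom{n-1}{m}n^{1-n}.
\]
Differentiating $\PP(\Bi(n,p)\le m)$ term by term gives a telescoping sum, and
hence the standard formula $\frac{d}{dt}\PP(\Bi(n,p)\le m)=-f(t)$. Also
$\PP\bigl(\Bi(n,\frac{m+1}n)=m+1\bigr)=f(1)$, because
$\binom n{m+1}\frac{m+1}n=\binom{n-1}m$. Therefore
\begin{equation}\label{eq:diff}
 q_{m+1}-q_m=f(1)-\int_0^1f(t)\,dt=\int_0^1 t f'(t)\,dt .
\end{equation}

\medskip\noindent
\textbf{Step 2: adding a derivative.}
We have
\[
 f'(t)=\bigl(m(1-t)-kt\bigr)\,w(t),\qquad\text{where }
 w(t)=c\,(m+t)^{m-1}(k+1-t)^{k-1}.
\]
Let
\[
 g(t)=k\,t^2(1-t)\,w(t).
\]
On $(0,1)$ this polynomial is positive, and
\[
 \frac{g'(t)}{g(t)}=\frac2t-\frac1{1-t}+\frac{w'(t)}{w(t)},
 \qquad
 \frac{tf'(t)}{g(t)}=\frac m{kt}-\frac1{1-t}.
\]
Subtracting gives $g'-tf'=gL$, where
\begin{align}
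 L(t)&=\frac{2k-m}{kt}+\frac{m-1}{m+t}-\frac{k-1}{k+1-t}\label{eq:L1}\\
     &=\frac{2k-m}{kt}-\frac{1+t}{m+t}+\frac{2-t}{k+1-t}.\label{eq:L2}
\end{align}
Since $g(0)=g(1)=0$, identity \eqref{eq:diff} becomes
\begin{equation}\label{eq:main}
 q_m-q_{m+1}=\int_0^1 g(t)L(t)\,dt .
\end{equation}

\medskip\noindent
\textbf{Step 3: the sign of $L$.}
Let $0<t<1$. If $m\le2k$, then each of the three terms in \eqref{eq:L1}, taken
with its sign, is non-increasing on $(0,1]$. Hence
\[
 L(t)\ge L(1)=\frac{2k-m+1}{k}-\frac2{m+1}=\frac{m(2k-m)+1}{k(m+1)}>0 .
\]
If $m\ge 2k+1$, then \eqref{eq:L2} gives
\[
 L(t)<-\frac1{kt}+\frac{2-t}{k}=-\frac{(1-t)^2}{kt}<0 .
\]
By \eqref{eq:main}, $q_m-q_{m+1}$ has the required sign in both cases. Thus the
sequence decreases strictly up to the integer closest to $2n/3$, and increases
strictly from there on. \qed

\section{Remarks}

Nothing in this section is needed for the proof.

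\subsection*{Where $g$ comes from}
The integrand in \eqref{eq:diff} changes sign once, at $t=m/(m+k)$. So does the
derivative of $H(t)=t^{m/k}(1-t)$, and $\int_0^1H'=0$. It is a classical
device, familiar from monotone likelihood ratios, to compare two such functions
by showing that their ratio is monotone. Here the ratio is
$R(t)=tf'(t)/H'(t)=k\,t^{2-m/k}w(t)$, and we have $g=HR$ and $L=R'/R$. The
threshold $2n/3$ comes from the exponent $2-m/k$.

\subsection*{Two examples}
For $n=4$ and $m=2$ we have $m=2k$, and \eqref{eq:main} reads
\[
 \frac{176}{256}-\frac{175}{256}=\frac3{64}\int_0^1t^2(1-t)\,dt .
\]
For $n=5$ and $m=3$ we have $m=2k+1$, and it reads
\[
 \frac{2072}{3125}-\frac{2101}{3125}=-\frac4{625}\int_0^1t(1-t)(9-t^2)\,dt .
\]

\subsection*{Janson's estimate near the minimum}
Identity \eqref{eq:main} also recovers the most delicate estimate in \cite{J}.
Let $n\to\infty$ with $d=2k-m=2n-2-3m$ bounded. By \eqref{eq:L2}, uniformly in
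$t\in(0,1)$,
\[
 kL(t)=\frac dt+\frac32(1-t)+O(1/n).
\]
Since $w'/w=O(1/n)$ and $w(1)=f(1)/(k(m+1))$, Stirling's formula gives
$w(t)=\frac{27}{4\sqrt\pi}\,n^{-5/2}\bigl(1+O(1/n)\bigr)$. Moreover,
\[
 \int_0^1t^2(1-t)\Bigl(\frac dt+\frac32(1-t)\Bigr)dt=\frac d6+\frac1{20}.
\]
Substituting in \eqref{eq:main}, we get
\[
 q_{m+1}-q_m=\frac{27}{8\sqrt\pi}
 \Bigl(m-\frac{2n}3+\frac12+\frac1{15}\Bigr)n^{-5/2}+O(n^{-7/2}).
\]
This is the formula obtained in \cite[Section 6]{J} from a sixth-order
Edgeworth expansion.

\end{document}
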